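# Thermal lock-in of spin correlations in doped Hubbard chains and ladders

Claude

*Autonomous unpublished manuscript*

**Doping an antiferromagnetic chain inserts mobile domain walls, which are expected to shift the wave vector of the spin correlations in proportion to their density. Quantum gas microscopy has revealed such a shift in doped and polarized Hubbard chains [1]. Here we prove that at nonzero temperature the shift has a threshold. For every repulsion and every temperature there is a finite range of doping in which the correlations keep the Néel sign at all distances, so that the wave vector is exactly π. The same holds for any finite number of coupled chains. We determine the threshold in two limits. At weak coupling and arbitrary temperature, the linear laws in doping and polarization are replaced by a hyperbola. At strong coupling and high temperature we obtain the correlation function in closed form, with a threshold at doping $T/(eU)$.**

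The Hubbard chain is the simplest system in which antiferromagnetism competes with mobile charge. At zero temperature, Luttinger liquid theory gives spin correlations with wave vector $k=\pi n$ at density $n\le1$, and $k=\pi(1-2m)$ at half filling and polarization $m$ [2,3]. The first law has been established rigorously for weak repulsion [4]. At strong repulsion it follows from the factorization of spin and charge, in which every hole reverses the Néel pattern [5,6]. Salomon *et al.* observed both laws at $U=7t$ and $T\approx0.3t$, and described the doped chains by $Ae^{-x/\xi}\cos(\pi nx)$ [1].

Less is known about the wave vector at $T>0$. In classical models a modulation can disappear at a disorder point, without a thermodynamic singularity [7]. Such a point was located in the XXZ chain in a field by solving Bethe ansatz equations numerically [8], and related crossovers were found numerically in the $t$-$J$ chain [9]. For the doped Hubbard model on wider lattices, two scenarios are under discussion. The modulation may always be present but hidden by the exponential decay, or the correlations may have no nodes before a crossover [10,11]. The rigorous Néel sign rule [12–14] does not decide between them, because it is restricted to half filling. Here we extend that rule to finite doping in the thermodynamic limit, and derive the laws that replace the linear ones. All proofs are in the Supplementary Information.

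We consider $W$ infinitely long chains with

$$
H=-\sum_{\langle r,r'\rangle,\sigma}t_{rr'}\,(c^\dagger_{r\sigma}c_{r'\sigma}+\mathrm{h.c.})
+\sum_r\Big[U(n_{r\uparrow}-\tfrac12)(n_{r\downarrow}-\tfrac12)-\mu(n_r-1)-2hS^z_r\Big].
\tag{1}
$$

The hopping is $t>0$ along the chains and $t_\perp\neq0$ between neighboring chains. We write $\delta=|1-n|$ for the doping and $m=|\langle S^z\rangle|$ for the polarization. For a single chain, let $C(x)=4(\langle S^z_0S^z_x\rangle-m^2)$. In zero field $C(x)=2\langle S^+_0S^-_x\rangle$. Conditioning on singly occupied end sites, as in Ref. [1], then only divides $C(x)$ by a positive probability that tends to a constant. We define $k\in[0,\pi]$ through the slowest decaying term of $C(x)$, which has the form $Ae^{-x/\xi}\cos(kx+\varphi)$.

We begin with doping in a single chain. **For every $U>0$, $T>0$ and $h$, there is a $\delta_0>0$ such that, whenever $\delta<\delta_0$,**

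$$
(-1)^x\langle S^+_0S^-_x\rangle>0\quad\text{for all }x\ge1,\qquad
(-1)^x\langle S^+_0S^-_x\rangle=Ae^{-x/\xi}\big[1+O(e^{-cx})\big],
\tag{2}
$$

with $A,c>0$. The linear law would place a first node near $x=1/(2\delta)$. Equation (2) shows that no node occurs, although the mean number of dopants between the two spins grows without bound. This is compatible with the domain-wall picture, since independently placed walls would merely multiply the correlation by about $(1-2\delta)^x$.

The proof combines the quantum transfer matrix [15,16] with Lieb's spin-reflection positivity [12]. At half filling the transfer operator maps positive operators to positive operators. We show that any repulsion makes its leading eigenvalue in the spin sector simple. A simple eigenvalue of a real operator cannot leave the real axis under a small real perturbation, so the wave vector cannot move.

At weak coupling we can follow this eigenvalue through the end of the plateau. Set $h=0$, fix $T>0$ and a range $\delta\le\delta_1<1$, and define

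$$
v=\sqrt{4t^2+\pi^2T^2},\qquad \chi=\int_{-\pi}^{\pi}\frac{dp}{4\pi T\cosh^2(t\cos p/T)} .
$$

For all sufficiently small $U>0$ there is a single threshold $\delta_c$ in this range. Below it $k=\pi$. Above it the correlations are incommensurate, with

$$
\pi-k=\frac{2}{v\chi}\sqrt{\delta^2-\delta_c^2}\;\big[1+O(U+\delta^2)\big],\qquad
\delta_c=\frac{\chi UT}{2v}\,\big[1+O(U)\big].
\tag{3}
$$

The error terms are taken at fixed $T$. For $T\ll t$ the leading expressions reduce to

$$
k=\pi\Big(1-\sqrt{\delta^2-\delta_c^2}\Big),\qquad \delta_c=\frac{UT}{4\pi t^2}.
$$

The Luttinger law is thus the asymptote of a hyperbola. The plateau requires both interaction and temperature.

At strong coupling the whole correlation function can be found. Set $h=0$ and $d=\delta U/T$. Let $t\to0$ and then $U\to\infty$ at fixed $T$ and $d$, which describes the regime $t\ll T\ll U$. For $x\ge2$ and $d>0$, $d\neq1/e$,

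$$
\lim\Big(-\frac{UT}{t^2}\Big)^{x}C(x)=\sum_{l\in\mathbb Z}\ \sum_{p:\;pe^p=(-1)^{l+1}d}\frac{\Phi_l(p)^{x+1}}{1+p},
\qquad \Phi_l(p)=\int_0^1e^{pr}\cos(\pi lr)\,dr .
\tag{4}
$$

For $d\le1$, the large-distance behavior of the right-hand side is set by $l=0$ and the principal value $p_0$ of the Lambert function [17], which solves $p_0e^{p_0}=-d$. Hence

$$
k=\pi-\Big|\arg\frac{e^{p_0}-1}{p_0}\Big|,\qquad \delta_c=\frac{T}{eU}.
\tag{5}
$$

The threshold is the branch point at which $p_0$ becomes complex. Just above it, $\pi-k\simeq\frac{e-2}{e-1}\sqrt{2(\delta/\delta_c-1)}$. In this regime a vanishingly small doping shifts the wave vector by a finite amount.

Polarization has a threshold as well. At half filling and weak coupling, the longitudinal correlator $C(x)$ obeys Eq. (3) with $\delta$ replaced by $2m$. For $T\ll t$ the leading result is

$$
k=\pi\Big(1-\sqrt{4m^2-\delta_c^2}\Big)\quad\text{for }2m>\delta_c,
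$$

and $k=\pi$ below this value. The analogy between excess spins and dopants drawn in Ref. [1] therefore extends to the thresholds, which coincide at leading order.

Finally we couple the chains. Interchain hopping changes the spin environment of a dopant qualitatively [1], but it does not remove the plateau. **For every finite $W$, every $t_\perp\ne0$, $U>0$, $T>0$ and $h$, there is a $\delta_0>0$ such that, whenever $\delta<\delta_0$,**

$$
G_{ij}(x)\equiv(-1)^{x+i+j}\langle S^+_{0,i}S^-_{x,j}\rangle>0,\qquad
G_{ij}(x)=A_{ij}\,e^{-x/\xi}\big[1+O(e^{-cx})\big]
\tag{6}
$$

for all $x\ge1$ and all legs $i,j$. The proof also covers cylinders of even circumference. At sufficiently small doping, all these lattices realize the scenario without nodes.

Several questions remain. For general $U$ we prove that the plateau exists but do not obtain its width, and we have no bound that is uniform in $W$. The longitudinal result for polarization is limited to weak coupling. Neither solvable limit contains the parameters of Ref. [1]. An uncontrolled extrapolation of Eq. (3) to those parameters gives $\delta_c\approx0.15$, which suggests that the effect need not be small. Resolving it would require finer density bins and longer distances than were used there, and the colder samples now available [18] are a natural place to look.

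# Supplementary Information

## Transfer operator

Let $\beta=1/T$, $a_{xi}=c_{xi\uparrow}$ and $b_{xi}=(-1)^{x+i}c^\dagger_{xi\downarrow}$. The species $a$ and $b$ have the same hopping, and their interaction is $-U(n^a-\frac12)(n^b-\frac12)$. Their chemical potentials, coupled to $n^{a,b}-\frac12$, are $h+\mu$ and $h-\mu$. For $x\geq1$,

$$
G_{ij}(x)=\big\langle(a^\dagger_{0i}a_{xj})(b^\dagger_{0i}b_{xj})\big\rangle .
$$

All operators involved are even in each species, so the species can be placed in separate tensor factors.

Call the $W$ sites with a given $x$ a column. Let $\alpha_i$ be the fermion operators of one species on a column, and $\Pi$ their parity. A Jordan–Wigner transformation gives

$$
a^\dagger_{xi}a_{x+1,i}=\alpha_i^\dagger\Pi\otimes\alpha_i,\qquad
a^\dagger_{0i}a_{xj}=\alpha_i^\dagger\Pi\otimes\Pi\otimes\cdots\otimes\Pi\otimes\alpha_j .
\tag{S1}
$$

We expand $e^{-\beta H}$ in the hopping between columns. The hops of one species between two adjacent columns form a finite list $\omega$ of times, legs and directions. Lists of length $N$ carry the measure $t^Nd\tau_1\cdots d\tau_N$ on ordered times. The empty list has mass one, and the total mass $e^{2W\beta t}$ is finite. Let $\mathcal H_q$ be the $L^2$ space of lists with net rightward flux $q$.

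Given the lists on its two sides, a column contributes the trace of $e^{-\beta H_{\rm col}}$ with its factors of the hopping operators inserted at the listed times. Here $H_{\rm col}$ contains all terms within the column. This trace is real and bounded by $4^We^{\beta\|H_{\rm col}\|}$. It is analytic in $\mu,h,U$, and it conserves the flux of each species. It is therefore the kernel of a Hilbert–Schmidt operator $\mathsf T_0$ on $\mathcal H_0\otimes\mathcal H_0$.

Inserting the parity of both species at time zero defines $\mathsf T_1$ on $\mathcal H_1\otimes\mathcal H_1$ in the same way. Inserting the end factors of the string in Eq. (S1) defines operators $\mathsf B_i,\mathsf B'_j$ between the two spaces. An open end is represented by the indicator function $E$ of two empty lists.

Suppose that $\mathsf T_0$ has a simple eigenvalue $\Lambda_0$ whose modulus exceeds that of all others. Suppose also that its right and left eigenvectors $X_0,Y_0$ overlap with $E$, and normalize $\langle Y_0,X_0\rangle=1$. Sending both ends to infinity then gives

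$$
G_{ij}(x)=\Lambda_0^{-x-1}\big\langle Y_0,\mathsf B_i\mathsf T_1^{x-1}\mathsf B_j'X_0\big\rangle .
\tag{S2}
$$

## Positivity at half filling

Set $\mu=0$. We regard $X(\omega_a,\omega_b)\in\mathcal H_q\otimes\mathcal H_q$ as the kernel of a Hilbert–Schmidt operator on $\mathcal H_q$, and write $X\ge0$ if that operator is positive semidefinite. Let $Q_N$ project onto lists of length at most $N$. For $q=0,1$ we prove:

**(P)** If $X,Y\ge0$, then $\langle Y,\mathsf T_q^LX\rangle\ge0$ for all $L$. The inequality is strict if $Q_NXQ_N\neq0$, $Q_NYQ_N\ne0$ and $L\ge4N+2$.

By spectral decomposition it suffices to take $X=|\psi\rangle\langle\psi|$ and $Y=|\phi\rangle\langle\phi|$. Expand a block of $L$ columns in $t_\perp$ as well. A worldline configuration $\gamma$ of one species consists of initial occupations and a sequence of allowed hops that restores them. It includes lists $\omega_{\rm l},\omega_{\rm r}$ on the outer bonds.

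Each $\gamma$ has a real nonzero weight $w(\gamma)$, which contains the field and all fermionic signs. At $\mu=0$ the function $w$ is the same for both species. Let $\mathsf n_\gamma$ be the occupation minus $\frac12$, viewed as a square-integrable function of site and time. With $f(\gamma)=w(\gamma)\overline{\phi(\omega_{\rm l})}\psi(\omega_{\rm r})$,

$$
\langle Y,\mathsf T_q^LX\rangle=\iint f(\gamma)\overline{f(\gamma')}\,e^{U\langle \mathsf n_\gamma,\mathsf n_{\gamma'}\rangle}d\gamma\,d\gamma'
=\sum_{\kappa\ge0}\frac{U^\kappa}{\kappa!}\Big\|\int f(\gamma)\,\mathsf n_\gamma^{\otimes\kappa}\,d\gamma\Big\|^2 .
\tag{S3}
$$

This is nonnegative.

Suppose it vanishes. Since $U>0$, all moments vanish for the finite complex measure obtained by transporting $f\,d\gamma$ under $\gamma\mapsto\mathsf n_\gamma$. The paths $\mathsf n_\gamma$ are bounded in norm, so the Fourier transform of this measure vanishes, and hence so does the measure.

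For $L\ge2$ the path determines $\gamma$, apart from the null set on which two hop times coincide. Indeed, simultaneous jumps on two sites identify an internal hop. A single jump in the first or last column identifies a hop on the left or right outer bond. Thus Eq. (S3) vanishes only if $f=0$ almost everywhere.

It remains to show that almost every pair of lists of length at most $N$ and equal flux occurs as $(\omega_{\rm l},\omega_{\rm r})$. Start with $2N+1$ particles in the block, which has at least $4N+2$ sites. During the at most $2N$ prescribed hops, the block always contains a particle and a vacancy.

The block is connected, so internal hops can produce any arrangement of its particles in any time interval. We use them to prepare each prescribed hop, and finally to restore the initial arrangement, which is possible because the fluxes agree. The times of these internal hops range over an open set. By Fubini's theorem $f\neq0$ on a set of positive measure, which proves (P).

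The same argument has two further consequences. First, $\mathrm{Tr}\,\mathsf T_q^3$ is given by Eq. (S3) on a ring of three columns, with $f=w$, and is therefore positive. By Lidskii's theorem, which equates the trace of a trace-class operator with the sum of its eigenvalues [19], $\mathsf T_q$ has a positive spectral radius.

Second, $\mathsf B_i$, $\mathsf B_j'$ and their adjoints preserve positivity. Moreover, for $X,Y\geq0$,

$$
\langle Y,\mathsf B_i\mathsf T_1^{x-1}\mathsf B'_jX\rangle>0
\quad\text{if }\langle E,X\rangle>0\text{ and }\langle E,Y\rangle>0 .
\tag{S4}
$$

Here $f$ is nonzero on the configurations with empty outer lists in which one particle travels between the two insertions.

## Leading eigenvalue

We now show that the spectral radius of $\mathsf T=\mathsf T_q$ is an algebraically simple eigenvalue, and that all other eigenvalues have smaller modulus. This is an infinite-dimensional counterpart of the Perron–Frobenius theory of positive maps [20]. We normalize the radius to one.

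The Krein–Rutman theorem [21] applies to a compact operator with positive spectral radius that preserves a closed cone with dense span. It states that the radius is an eigenvalue of the operator and of its adjoint, with eigenvectors in the cone and in the dual cone. Our cone is self-dual and spans the Hermitian Hilbert–Schmidt operators. We thus obtain nonzero right and left eigenvectors $X_q,Y_q\ge0$. By (P), each has a strictly positive overlap with every nonzero element of the cone.

Let $\mathsf P$ be the finite-rank spectral projection onto the eigenvalues of modulus one, so that $\mathsf T^L-\mathsf T^L\mathsf P\to0$. Suppose that the norms $\|\mathsf T^L\|$ were unbounded. A subsequence of $\mathsf T^L/\|\mathsf T^L\|$ would then converge to a nonzero cone-preserving map $\mathsf R$ with $\langle Y_q,\mathsf RX\rangle=0$ for all $X$. Strict positivity of $Y_q$ forces $\mathsf R=0$, a contradiction.

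Hence $\mathsf T$ is diagonalizable on the range of $\mathsf P$, and $\mathsf T^L\to\mathsf P$ along some sequence $L\to\infty$. It follows that $\mathsf P$ preserves the cone. So does the inverse of $\mathsf T$ on the range of $\mathsf P$, which is the limit of $\mathsf T^{L-1}$ along the same sequence.

Let $V$ be the Hermitian part of this range. Its real dimension is the rank of $\mathsf P$, and its positive elements form a closed pointed cone $\mathcal C$ that spans $V$.

If $\dim V\ge2$, then $\mathcal C$ has a nonzero boundary point $X$. There is a nonzero linear functional $\ell$ with $\ell\ge0$ on $\mathcal C$ and $\ell(X)=0$. By self-duality, $\ell\circ\mathsf P=\langle Y,\cdot\rangle$ for some nonzero $Y\ge0$.

Since $V$ is finite-dimensional, we can choose $N$ so that $Q_NYQ_N\neq0$ and $Z\mapsto Q_NZQ_N$ is injective on $V$. For $L=4N+2$, the nonzero element $X'=\mathsf T^{-L}X$ of $\mathcal C$ satisfies $\langle Y,\mathsf T^LX'\rangle=0$. This contradicts (P), so $\mathsf P$ has rank one.

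## Finite doping

At $\mu=0$, Eq. (S2) now applies, and Eq. (S4) gives $G_{ij}(x)>0$ for every $x\geq1$. In particular, $\mathsf B'_jX_0$ and $\mathsf B_i^\dagger Y_0$ are nonzero elements of the cone. Their overlaps with $Y_1$ and $X_1$ are therefore positive. Hence the leading eigenvalue $\Lambda_1$ of $\mathsf T_1$ enters Eq. (S2) with a positive amplitude.

The operators $\mathsf T_q$ are real and analytic in $\mu$ in operator norm. Isolated spectral projections of such a family are analytic [22]. For $\mu$ in an interval around zero, $\Lambda_0$ and $\Lambda_1$ thus remain simple and uniformly separated in modulus from the other eigenvalues. They stay real because nonreal eigenvalues occur in conjugate pairs. By continuity they stay positive, as do the amplitudes and the overlaps with $E$. This gives

$$
G_{ij}(x)=A_{ij}\,(\Lambda_1/\Lambda_0)^x\big[1+O(e^{-cx})\big]
$$

uniformly on that interval. So $G_{ij}(x)>0$ beyond a distance that does not depend on $\mu$. The finitely many remaining values are positive at $\mu=0$, and remain so on a smaller interval.

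For finite-range chains at $T>0$, the pressure is real analytic and correlations decay exponentially [23]. The latter gives $\Lambda_1<\Lambda_0$. The pressure is also convex and not affine in $\mu$, so $n(\mu)$ is strictly increasing. Exchange of $a$ and $b$ gives $n(0)=1$. An interval of $\mu$ around zero therefore corresponds to an interval of $n$ around one. This proves Eq. (6), and Eq. (2) is the case $W=1$.

## Weak coupling

**Free spectrum.** Take $W=1$. Let $\mathsf A_q(\epsilon)$ be the transfer operator of one free species with chemical potential $\epsilon$, flux $q$ and insertion $\Pi^q$. Let $\mathsf N_q(\tau)$ be the same operator with $n(\tau)-\frac12$ inserted. At $U=0$,

$$
\mathsf T_q=\mathsf A_q(h+\mu)\otimes\mathsf A_q(h-\mu),\qquad
\partial_U\mathsf T_q=\int_0^\beta\mathsf N_q(\tau)\otimes\mathsf N_q(\tau)\,d\tau .
\tag{S5}
$$

For each fermionic Matsubara frequency $\nu$, define

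$$
t(\zeta_\nu+\zeta_\nu^{-1})=-\epsilon-i\nu,\qquad|\zeta_\nu|<1,\qquad s_\nu=t(\zeta_\nu-\zeta_\nu^{-1}).
$$

Neither $\zeta_\nu$ nor $s_\nu$ is real, and $|\zeta_\nu|$ decreases strictly with $|\nu|$. We have

$$
i\nu+\epsilon+2t\cos p=-\frac{t}{\zeta_\nu}(1-\zeta_\nu e^{ip})(1-\zeta_\nu e^{-ip}),
\tag{S6}
$$

so the propagator is $-\langle\mathcal Ta_x(\tau)a_0^\dagger\rangle=T\sum_\nu e^{-i\nu\tau}\zeta_\nu^{|x|}/s_\nu$.

On a ring of $L\ge3$ sites, $N$ particles with flux $q$ carry the fermionic sign $(-1)^{q(N-1)}$. The partition function with twist $\theta$ is therefore the left-hand side of

$$
\sum_q(-e^{i\theta})^q\,\mathrm{Tr}\,\mathsf A_q^L=\Lambda^L\prod_\nu(1-e^{i\theta}\zeta_\nu^L)(1-e^{-i\theta}\zeta_\nu^L).
$$

The right-hand side, with $\Lambda>0$, follows by writing $\prod_p2\cosh[\beta(\epsilon+2t\cos p)/2]$ as a product over $\nu$ and using Eq. (S6).

Power sums determine the nonzero eigenvalues and their multiplicities. Those of $\mathsf A_q/\Lambda$ are thus the products $\prod_{\nu\in I}\zeta_\nu\prod_{\nu\in I'}\zeta_\nu$ over finite sets with $|I|-|I'|=q$.

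From now on the frequencies take only the values $\pm\pi T$, abbreviated $\pm$. The leading eigenvalues of $\mathsf A_1/\Lambda$ are the simple pair $\zeta_\pm$. Those of $\mathsf A_0/\Lambda$ are $1$, followed by the four products $\zeta_\nu\zeta_{\nu'}$. An open free chain has the same pressure as the ring, so the leading eigenvectors overlap with $E$. Equation (S2) therefore holds for small $U$.

**Doping.** Set $h=0$, $\epsilon=\mu$ and $\eta=\langle n^a\rangle-\frac12$. By Wick's theorem, inserting $n_y(\tau)-\frac12$ into $\langle a_0^\dagger a_x\rangle$ produces the terms

$$
\eta\,\langle a_0^\dagger a_x\rangle-T^2\sum_{\nu,\lambda}e^{-i(\nu-\lambda)\tau}\,\frac{\zeta_\nu^y\zeta_\lambda^{x-y}}{s_\nu s_\lambda}.
$$

Comparing the coefficients of $\zeta_\nu^y\zeta_\lambda^{x-y}$ identifies, in a suitably normalized eigenbasis,

$$
\Lambda^{-1}\mathsf N_1(\tau)_{\nu\lambda}=\zeta_\nu\Big[\eta\,\delta_{\nu\lambda}-\frac{T}{s_\nu}e^{-i(\nu-\lambda)\tau}\Big].
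$$

Species $b$ at frequency $-\nu'$ has the parameters $-\zeta_{\nu'}$, $-s_{\nu'}$ and $-\eta$.

We insert these elements into Eq. (S5) and divide by $\Lambda_0$, which cancels a term $-U\beta\eta^2$. We also include the staggering sign, so that the matrix describes $C(x)$ itself. First-order perturbation theory for the four leading states gives

$$
M_{\nu\nu',\lambda\lambda'}=\zeta_\nu\zeta_{\nu'}\Big\{\delta_{\nu\lambda}\delta_{\nu'\lambda'}\big[1+U\eta\,(s_\nu^{-1}+s_{\nu'}^{-1})\big]-\frac{UT}{s_\nu s_{\nu'}}\,\delta_{\nu-\nu',\lambda-\lambda'}\Big\}+O(U^2).
\tag{S7}
$$

**Polarization.** Set $\mu=0$ and $\epsilon=h$. The operator $\mathsf T_0$ and the insertion $2S^z=n^a+n^b-1$ are symmetric under exchange of the species. Thus $C(x)$ is governed by the subleading eigenvalues of $\mathsf T_0$ in the symmetric subspace.

At $U=0$ the four relevant states are $\psi\otimes\psi_0+\psi_0\otimes\psi$. Here $\psi_0$ is the leading eigenvector of $\mathsf A_0$, and $\psi$ lies in the spectral subspace of the products $\zeta_\nu\zeta_{\nu'}$. Let $M^0$ be the restriction of $\mathsf A_0/\Lambda$ to this subspace. Let the column $R(\tau)$ and the row $R'(\tau)$ contain the elements of $\mathsf N_0(\tau)/\Lambda$ between it and the leading state. Equation (S5) gives

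$$
M=M^0+U\eta\,\partial_\epsilon M^0+U\int_0^\beta R(\tau)R'(\tau)\,d\tau+O(U^2).
$$

Wick's theorem for the density correlator gives

$$
R'(\tau)(M^0)^{x-1}R(\tau')=-T^2\sum_{\nu,\nu'}e^{i(\nu-\nu')(\tau-\tau')}\frac{(\zeta_\nu\zeta_{\nu'})^x}{s_\nu s_{\nu'}} .
$$

For $\epsilon\ne0$, the four terms are distinguished by their eigenvalue or their frequency. They therefore fix an eigenbasis of $M^0$ and the components of $R$ and $R'$ in it. Since $\partial_\epsilon\ln\zeta_\nu=-1/s_\nu$, we recover Eq. (S7) with $\eta$ replaced by $-\eta$.

This result extends to $\epsilon=0$. Exchanging the two lists of a site exchanges arrivals and departures, so $\mathsf A_0(\epsilon)^{\mathsf T}=\mathsf A_0(-\epsilon)$. Hence $\mathsf A_0(0)$ is symmetric and has no Jordan blocks. The eigenvalues $\zeta_\pm^2$ separate linearly in $\epsilon$, so their eigenprojections are analytic through zero.

**Threshold.** Both problems now have the same form, and all estimates below are uniform for bounded $\epsilon$. The blocks $M_1$, with $\nu=\nu'$, and $M_2$, with $\nu=-\nu'$, have disjoint spectra at $U=0$. They therefore define separate analytic $2\times2$ matrices with real characteristic polynomials [22].

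The block $M_2$ is scalar to first order. For either of its eigenvalues $\lambda_2$,

$$
\tfrac12\ln|\det M_1|-\ln|\lambda_2|=UT\big(|s_+|^{-2}-\mathrm{Re}\,s_+^{-2}\big)+O(U^2).
$$

This is positive for small $U>0$, because $s_+$ is not real. The dominant eigenvalue therefore belongs to $M_1$.

Near $\epsilon=0$ we have $\zeta_\pm=\pm i\rho\,e^{\pm i\epsilon/v}+O(\epsilon^2)$ with $\rho>0$. Also $s_\pm=\pm iv+O(\epsilon)$ and $\eta=O(\epsilon)$. With $g=UT/v^2$,

$$
M_1=-\rho^2\begin{pmatrix}1+g+2i\epsilon/v&g\\ g&1+g-2i\epsilon/v\end{pmatrix}+O(\epsilon^2+U^2).
$$

The discriminant $\Delta$ of $M_1$ is even in $\epsilon$. This follows from exchange of the species in the doped case and from transposition in the polarized case. Therefore

$$
\Delta=4\rho^4\big(g^2-4\epsilon^2/v^2\big)+O(\epsilon^4+U\epsilon^2+U^3).
$$

The implicit function theorem in the variable $\epsilon^2$ gives a single nearby zero, at $\epsilon_c=\frac{UT}{2v}[1+O(U)]$. It also gives

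$$
\Delta=-\frac{16\rho^4}{v^2}\,(\epsilon^2-\epsilon_c^2)\,\big[1+O(U+\epsilon^2)\big].
$$

For $\epsilon$ bounded away from zero, $\Delta=-4(\mathrm{Im}\,\zeta_+^2)^2+O(U)$ is negative, so there are no further zeros.

For $|\epsilon|<\epsilon_c$ the two eigenvalues are distinct and negative. For $|\epsilon|>\epsilon_c$ they form a conjugate pair with phases $\pm k$, where

$$
\pi-k=\frac2v\sqrt{\epsilon^2-\epsilon_c^2}\,\big[1+O(U+\epsilon^2)\big].
$$

We must still check that their amplitudes do not vanish. Let $c(x)$ be the contribution of $M_1$ to $C(x)$, and let $D=c(1)c(3)-c(2)^2$. Then $D$ is analytic and even in $\epsilon$, and it vanishes if $c(x)$ is a single exponential.

At $\epsilon=0$ the two problems concern the same correlator. In the representation by $\mathsf T_1$, only the one exchange-symmetric state of $M_1$ contributes, so $D=0$. Hence $D/\epsilon^2$ is analytic. At $U=0$ the amplitudes are $-2T^2/s_\pm^2$, and $D/\epsilon^2$ has no zeros. It therefore has none for small $U$, and both eigenvalues contribute whenever $\epsilon\ne0$. The case $\epsilon=0$ is covered by Eq. (2).

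Finally, $\delta^2$ and $(2m)^2$ are analytic functions of $\epsilon^2$ and $U$, equal to $\chi^2\epsilon^2[1+O(U+\epsilon^2)]$. This proves Eq. (3) and its counterpart for polarization.

## Strong coupling

**Lowest order in the hopping.** We return to the original fermions and set $T=1$ and $h=0$. By particle-hole symmetry we may take $n<1$. Let $z=e^{\mu+U/2}$ and $Z=1+2z+z^2e^{-U}$. At $t=0$ the doping is $(1-z^2e^{-U})/Z$, so the limit in Eq. (4) has $z/U\to1/(2d)$.

The expansion in $t$ converges for small $t$. The first term of $\langle S^+_0S^-_x\rangle$ has one rightward $\uparrow$ hop and one leftward $\downarrow$ hop on each of the $x$ bonds. The spin operators act as coincident pairs of hops at time zero on the two outer bonds.

On each site the two spins occupy arcs of the time circle, with lengths $\tau_\uparrow,\tau_\downarrow\in(0,1)$ and overlap $o$. The weight of the site is $z^{\tau_\uparrow+\tau_\downarrow}e^{-Uo}$. The sum $\Sigma$ of all lengths is two plus the number of particles between the end sites at time zero. The fermionic sign is therefore $-(-1)^\Sigma$.

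Let $r,r'\in(0,1)$ be the delay of the $\downarrow$ hop relative to the $\uparrow$ hop on the left and right bonds of a site, and put $\bar r=1-r'$. Then $\tau_\uparrow+\tau_\downarrow=r-r'+\kappa$ with $\kappa\in\{0,1,2\}$. The corresponding overlaps are

$$
o=0,\qquad o=\min(\tau_\uparrow,\tau_\downarrow,r,\bar r),\qquad o=r+\bar r .
$$

We assign $r=1$ to the left end and $r'=0$ to the right end, so that $\Sigma=1+\sum\kappa$.

A Fourier series imposes that the lengths $\tau_\uparrow$ add up to an integer. With $\Omega=\pi l$ and $\sigma=(-1)^l$, we obtain

$$
C(x)=\frac{2z\,t^{2x}}{Z^{x+1}}\sum_l\sigma\,K_l^{x+1}(1,0)+O(t^{2x+1}),
$$

$$
K_l(r,r')=\sum_\kappa(-z)^\kappa\int d\tau_\uparrow\,e^{i\Omega(2\tau_\uparrow+r'-r)-Uo}.
$$

Here $K_l^{x+1}$ denotes the iterated kernel.

**Large repulsion.** Let $F(r)=\sin(\Omega r)/\Omega$, with $F(r)=r$ for $l=0$. The end factors are exactly

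$$
K_l(r,0)=F(r)-\sigma zF(1-r)e^{-Ur},\qquad K_l(1,r')=K_l(\bar r,0).
$$

Each carries a factor $1/|l|$. In addition, $|K_l|\le\text{const}\,(1+Ue^{-Ur})(1+Ue^{-U\bar r})$ uniformly in $l$. The terms of the sum over $l$ are thus $O(l^{-2})$ uniformly in $U$, and the limit can be taken term by term.

For $\kappa=1$, only the regions in which one of $\tau_\uparrow,\tau_\downarrow,r,\bar r$ is of order $1/U$ survive. For $\kappa=2$, both $r$ and $\bar r$ must be of that order. Rescaling these variables and using dominated convergence gives

$$
K_l\to F(r-r')\,\Theta(r-r')-\frac1d\cos\Omega(r-r')\,\Theta(r'-r)
-\frac{\sigma}{2d}\big[\delta(r)F(\bar r)+F(r)\delta(\bar r)\big]+\frac{F(1)}{4d^2}\,\delta(r)\delta(\bar r).
$$

In this formula $\Theta$ is the step function and $\delta(\cdot)$ is a unit point mass. In a product of kernels, neighboring factors can pin the arguments of a step function only to $r=1$ and $r'=0$. The products are therefore unambiguous.

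By induction, $K_l^x(r,0)\to\psi_x(r)-\frac{\sigma}{2d}\psi_x(1)\delta(r)$, and $K_l^{x+1}(1,0)\to\psi_{x+1}(1)$. Here $\psi_1=F$ and $\psi_{x+1}=\mathcal K\psi_x$, with

$$
\mathcal K\psi(r)=\int_0^rF(r-r')\psi(r')\,dr'-\frac1d\int_r^1\cos\Omega(r-r')\,\psi(r')\,dr'-\frac\sigma dF(r)\psi(1).
$$

Put $\lambda(p)=(d+p)/(p^2+\Omega^2)$. Direct integration gives

$$
d\,\mathcal Ke^{pr}=\lambda(p)\,e^{pr}-\frac{d+\sigma pe^p}{p^2+\Omega^2}\,\big[\cos\Omega r+pF(r)\big].
$$

It follows that

$$
d^{\,x-1}\psi_x(r)=\oint\frac{dp}{2\pi i}\,\frac{e^{pr}\lambda(p)^x}{d+\sigma pe^p},
\tag{S8}
$$

where the contour closely surrounds $p=\pm i\Omega$. For $x=1$ this holds because $p(\sigma e^p-1)/(p^2+\Omega^2)$ is entire. In the induction step, the extra term is the integral of a rational function around all its poles. That function decays at least as $p^{-2}$, so the integral vanishes.

We now enlarge the contour to squares of half-side $R\in\pi\mathbb N$. On them $|p+\sigma de^{-p}|\ge R/2$ for large $R$, so their contribution at $r=1$ tends to zero. The poles crossed are the roots of $pe^p=-\sigma d$. They are simple for $d\ne1/e$, and $\lambda(p)=-\Phi_l(p)$ at each of them. Summing the residues gives Eq. (4).

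The distant roots have real parts $\ln(d/|p|)$, and imaginary parts spaced asymptotically by $2\pi$ [17]. Since $|\Phi_l(p)|\le\text{const}/\min_\pm|p\pm i\Omega|$, we have $\sum_l|\Phi_l(p)|^3=O(\ln^{-2}|p|)$. The double sum in Eq. (4) thus converges absolutely for $x\ge2$.

**Dominant term.** Let $d\le1$ and write $p=p'+ip''$. Nonreal roots satisfy

$$
p'=-p''\cot p'',\qquad pe^p=-p''e^{p'}/\sin p''.
$$

In the strip $|p''|<\pi$, odd $l$ therefore has one real root, and even $l$ has two roots. The latter are real for $d<1/e$, with $p_0>-1$ and the other root below $-1$. For $d>1/e$ they are $p_0$ and $\bar p_0$, with $0<p_0''<\pi$.

For real $p_0$, we have $\Phi_0(p_0)>1-1/e$, and the second root gives a smaller value. For complex $p_0$, we use $p'\ge-1+p''^2/3$ and $|\sinh(p/2)|^2=\sinh^2(p'/2)+\sin^2(p''/2)$ to obtain

$$
|\Phi_0(p_0)|\ge e^{p'/2}\,\frac{\sin(p''/2)}{p''/2}\ge e^{-1/2}\Big(1+\frac{p''^2}6\Big)\Big(1-\frac{p''^2}{24}\Big)\ge e^{-1/2}.
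$$

In both cases $|\Phi_0(p_0)|>0.6$. All other terms have smaller modulus:

- Roots outside the strip have $p'<-\ln\pi$, so $|\Phi_l(p)|<(1-1/\pi)/\ln\pi<0.596$.
- The real root for odd $l$ lies in $(0,d)$, so $|\Phi_l(p)|<2/\pi^2$.
- For even $l\neq0$, the roots in the strip obey $\Omega^2>2p''^2$. Hence $|p^2+\Omega^2|>|p|^2$ and $|\Phi_l(p)|<|\Phi_0(p)|$. These terms also tend to zero as $|l|\to\infty$.

By absolute convergence, the principal root, together with its conjugate when it is complex, dominates as $x\to\infty$. For $d>1/e$ we have $\mathrm{Im}\,\Phi_0(p_0)=\int_0^1e^{p'r}\sin(p''r)\,dr>0$, so the phase is nontrivial. This proves Eq. (5). The square-root onset follows from $ed=1+p''^2/2+O(p''^4)$ and $\Phi_0'(-1)/\Phi_0(-1)=(e-2)/(e-1)$.

In Eq. (5) the distance is sent to infinity last. For $1/e<d\le1$, however, the limit in Eq. (4) is negative at some finite $x$. The Néel sign rule therefore also fails at that doping for sufficiently large finite $U$ and sufficiently small nonzero $t$.
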